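\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Type $A_n$ constant term identities]{Constant term identities of type $A_n$: arbitrary dimension vectors and unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A30, 33D70, 05E05}

\begin{abstract}
Zhou's $q$-Morris identity of type $A_n$ evaluates a constant term in $n$ groups of variables, of sizes $k_1\geq\dots\geq k_n$, with one coupling parameter $c$. We extend it to every sequence $(k_1,\dots,k_n)$ of nonnegative integers. The answer is a product over the inversions of a composition. For decreasing sizes we prove a second extension, in which every variable has its own parameter and which also contains the $q$-Dyson theorem. Finally, we find the Selberg integral that corresponds to Zhou's identity and relate it to Warnaar's $A_n$ Selberg integral.

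\noindent\textbf{Keywords:} constant term identity; $q$-Morris identity; $q$-Dyson theorem; symmetric function; Selberg integral.
\end{abstract}
\maketitle

\section{Introduction}

Our subject begins with Selberg's evaluation \cite{Selberg} of 1944,
\begin{multline*}
\int_{[0,1]^k}\prod_{i=1}^kx_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2\gamma}\dd x\\
=\prod_{j=0}^{k-1}\frac{\Gamma(\alpha+j\gamma)\Gamma(\beta+j\gamma)\Gamma(1+(j+1)\gamma)}{\Gamma(\alpha+\beta+(k+j-1)\gamma)\Gamma(1+\gamma)}.
\end{multline*}
Morris \cite{Morris} recast it as a constant term identity and conjectured a $q$-analogue, which Habsieger \cite{Hab} and Kadell \cite{Kad} proved. With $(y)_c=\prod_{r=0}^{c-1}(1-q^ry)$, it reads
\[
\CT_z\prod_{i=1}^k(1/z_i)_a(qz_i)_b\prod_{i<j}(z_i/z_j)_c(qz_j/z_i)_c
=\prod_{i=0}^{k-1}\frac{(q)_{a+b+ic}(q)_{(i+1)c}}{(q)_{a+ic}(q)_{b+ic}(q)_c}=:M_k(a,b,c).
\]

Selberg integrals of type $A_n$ were found by Tarasov and Varchenko \cite{TV} for $n=2$ and by Warnaar \cite{War} for all $n$. They have $k_s$ variables at node $s$ of the Dynkin diagram. We call $(k_1,\dots,k_n)$ the \emph{dimension vector}, and put $k_0=k_{n+1}=0$ unless stated otherwise. Albion, Rains and Warnaar inserted two Jack polynomials into these integrals \cite{ARW1} and lifted them to the elliptic level \cite{ARW2}. On the constant term side, Zhou proved the following.

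\begin{thm}[{\cite[Theorem 1.2]{Zhou}}]\label{thm-Z}
Let $k_1\geq\dots\geq k_n\geq0$, $c\geq1$ and $a,b_1,\dots,b_n\geq0$ be integers such that all $A_s:=a+b_1+\dots+b_s+s(1-c)$ are nonnegative. Put $a_1=a$ and $a_s=0$ for $s>1$. Then, expanding in powers of $z_i^{(s)}/z_j^{(s+1)}$,
\begin{multline}\label{e-Z}
\CT_z\prod_{s=1}^n\frac{\prod_i(1/z_i^{(s)})_{a_s}(qz_i^{(s)})_{b_s}\prod_{i<j}(z_i^{(s)}/z_j^{(s)})_c(qz_j^{(s)}/z_i^{(s)})_c}
{\prod_i(z_i^{(s)})^{b_s+1-c}\prod_{i,j}(q^{b_s+1-c}z_i^{(s)}/z_j^{(s+1)})_c}\\
=\prod_{s=1}^n(-1)^{k_s(b_s+1-c)}q^{k_s\binom{b_s+2-c}{2}}M_{k_s}(A_s,c-1,c).
\end{multline}
\end{thm}

Here a subscript of $z^{(s)}$ runs from $1$ to $k_s$. Like the integrals of \cite{War,ARW1,ARW2}, this identity needs a monotone dimension vector and a single coupling parameter. We remove each of these two restrictions.

Monotonicity cannot simply be deleted. For $(k_1,k_2)=(1,2)$, $a=b_1=b_2=q=1$ and $c=2$, the two sides of \eqref{e-Z} are $20$ and $32$. The power of $z_i^{(s)}$ and the order of expansion have to be adapted to the dimension vector, as follows.

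Let $\mu=(\mu_0,\dots,\mu_n)$ be a sequence of nonnegative integers and $\lambda=\mu^+$ its decreasing rearrangement. We say that $\mu$ \emph{represents} $(k_1,\dots,k_n)$ if
\begin{equation}\label{e-rep}
k_s=\sum_{i<s}(\lambda_i-\mu_i)\qquad(1\leq s\leq n).
\end{equation}
For example, $(0,0,1,1)$ represents $(1,2,1)$, and $(1,3,0,2)$ represents $(2,1,2)$.

Let $u$ be a word in which each letter $s$ occurs $k_s$ times, and attach $z_i^{(s)}$ to the $i$th occurrence of $s$. We write $\CT^u$ for the constant term in the domain where each variable is much smaller than all earlier ones. Draw $\lambda$ and $\mu$ as left-justified arrays of boxes with rows $0,\dots,n$. An \emph{$s$-move} slides one box from row $s-1$ into an empty position directly below it. Let $\kappa(u)$ be the number of ways to turn $\lambda$ into $\mu$ by a $u_1$-move, then a $u_2$-move, and so on.

For $a\in\mathbb Z$ and $m\geq0$, put
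\[
B(a)=\frac{(q^{a+1})_{c-1}}{(q)_{c-1}},\qquad R_m(a)=\prod_{r=0}^{m-1}B(a+rc).
\]
Thus $M_m(a,c-1,c)=R_m(a)\prod_{i=1}^m(1-q^{ic})/(1-q^c)$ for $a\geq0$. Finally, for $\xi=(\xi_0,\dots,\xi_n)\in\mathbb Z^{n+1}$, define the signed power of $q$
\begin{equation}\label{e-eps}
\varepsilon(\mu,\xi)=\prod_{j=0}^n\Big((-1)^{c\mu_j}q^{(c-1)\xi_j+\binom c2\mu_j}\Big)^{d_j},\qquad
d_j=\sum_{i<j}\big(\lambda_i-\max(\mu_i,\mu_j)\big).
\end{equation}
Our first main result is the next theorem.

\begin{thm}\label{thm-A}
Every sequence $(k_1,\dots,k_n)$ of nonnegative integers is represented by some $\mu$. Fix any such $\mu$. Let $c\geq1$ and $b_1,\dots,b_n\geq0$ be integers, and put $\xi_s=b_1+\dots+b_s+s(1-c)$ for $0\leq s\leq n$. Then for every word $u$,
\begin{multline}\label{e-A}
{\CT}^u\prod_{s=1}^n\frac{\prod_i(q^{\xi_{s-1}}z_i^{(s)})_{b_s}\prod_{i\neq j}(z_i^{(s)}/z_j^{(s)})_c}
{\prod_i(z_i^{(s)})^{b_s+1-c+(\mu_s-\lambda_{s-1})c}\prod_{i,j}(z_i^{(s)}/z_j^{(s+1)})_c}\\
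=\kappa(u)\,\varepsilon(\mu,\xi)\prod_{j=0}^n\Big((-1)^{\xi_j}q^{\binom{\xi_j}2}\Big)^{\mu_j-\lambda_j}
\prod_{\substack{i<j\\ \mu_i<\mu_j}}R_{\mu_j-\mu_i}(\xi_j-\xi_i).
\end{multline}
Moreover, $\kappa(u)>0$ for at least one $u$.
\end{thm}

A decreasing vector is represented by $\mu=(0,k_1,\dots,k_n)$. In that case $\mu_s=\lambda_{s-1}$ and $\varepsilon=1$. Zhou's expansion is the word $u=n^{k_n}\cdots1^{k_1}$, for which $\kappa(u)=\prod_sk_s!$. Replacing $b_1$ by $a+b_1$ and $z^{(s)}$ by $q^{1-A_{s-1}}z^{(s)}$, and using \eqref{e-sym} below, turns this case of \eqref{e-A} into \eqref{e-Z}.

For the second extension, take integers $c_0\geq0$, $c_1,\dots,c_k\geq1$ and $0\leq p\leq k$. Let $t_{ij}$ be arbitrary for $1\leq i<j\leq p$. Put $t_{0j}=0$ for $j\leq p$, and $t_{ij}=q^{c_j}$ whenever $j>p$. For $z=(z_0,\dots,z_k)$ define
\begin{align*}
D(z)&=\prod_{0\leq i<j\leq k}(z_i/z_j)_{c_i}(qz_j/z_i)_{c_j-1}(1-t_{ij}z_j/z_i),\\
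K_l(z;w)&=\begin{cases}\prod_{i=0}^k(z_i/w)_{c_i},&1\leq l\leq p,\\[1mm]
(1-z_l/w)\prod_{i=0}^{l-1}(z_i/w)_{c_i}\prod_{i=l}^k(qz_i/w)_{c_i},&p<l\leq k,\end{cases}\\
\mathcal N&=\frac{(q)_{c_0+\dots+c_k}}{(q)_{c_0}\cdots(q)_{c_k}}\sum_{\pi\in\mathfrak S_p}t_\pi\prod_{i=1}^p\frac{1-q^{c_i}}{1-q^{c_0+c_{\pi(1)}+\dots+c_{\pi(i)}}}.
\end{align*}
Here $t_\pi$ is the product of the $t_{ij}$ with $i<j$ such that $j$ precedes $i$ in $\pi$.

\begin{thm}\label{thm-B}
Let $k_1\geq\dots\geq k_n$. For each $s$ choose independent data $c_i^{(s)},p_s,t_{ij}^{(s)}$ as above with $k=k_s$, and let $D^{(s)},K_l^{(s)},\mathcal N^{(s)}$ be the corresponding expressions. Then, expanding in powers of $z_i^{(s)}/z_l^{(s+1)}$,
\begin{equation}\label{e-B}
\CT\prod_{s=1}^n\frac{D^{(s)}(z^{(s)})}{\prod_{l=1}^{k_s}K_l^{(s)}(z^{(s)};z_l^{(s+1)})}=\prod_{s=1}^n\mathcal N^{(s)}.
\end{equation}
The constant term is taken in the $z_i^{(s)}$ with $1\leq i\leq k_s$. The $z_0^{(s)}$, and the $z_l^{(s+1)}$ with $l>k_{s+1}$, are free parameters.
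\end{thm}

If all $p_s=0$, the right-hand side is a product of $q$-multinomial coefficients. Taking also $n=1$ and $z_l^{(2)}=\infty$ gives the Zeilberger--Bressoud $q$-Dyson theorem \cite{ZB}. The factor $\mathcal N$ is also a product when the free $t_{ij}$ vanish, or when they are all equal and $c_1=\dots=c_p$. Theorem~\ref{thm-Z} is an instance of this last case with $p_s=k_s$; see Section~\ref{s-unequal}. We do not have a single identity containing both Theorem~\ref{thm-A} and Theorem~\ref{thm-B}.

Zhou left open how \eqref{e-Z} is connected with Warnaar's integral. We address this in Theorem~\ref{thm-C}, which gives the integral form of \eqref{e-Z}, again with unequal parameters.

Several ideas come from earlier work. Condition \eqref{e-rep} says that $\lambda-\sum_sk_s\alpha_s$, with $\alpha_s$ the simple roots, is an extremal weight. Such a weight has multiplicity one, and Mukhin and Varchenko \cite{MV} predicted that multiplicity one leads to product formulas. The first assertion of Theorem~\ref{thm-A} is an integral form, in type $A$, of a theorem of Waldspurger \cite{Wal}. Transforming an integral one node at a time is a known device for Coulomb gas integrals \cite{FL}. The proof of Theorem~\ref{thm-B} follows Zhou in locating roots in $z_0$, but finds them by interpolation, in the manner of \cite{GX,KN}. The symmetric kernel with unequal parameters occurs in work on Kadell's orthogonality problem \cite{Cai,HJZ}, and the kernel for $l>p$ is close to those in \cite{MN,ZhouD}.

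The paper is arranged as follows. Section~\ref{s-sym} recalls what we need about symmetric functions. Section~\ref{s-refl} proves our main tool, a reflection formula for sums of residues. Sections~\ref{s-L} and~\ref{s-unequal} prove Theorems~\ref{thm-A} and~\ref{thm-B}. Section~\ref{s-ins} adds symmetric functions to both, and Section~\ref{s-Sel} treats the Selberg integral.

\section{Symmetric functions and Macdonald polynomials}\label{s-sym}

In this section we state three known results. From now on $0<q<1$ and $t=q^c$.

The first is a consequence of \cite[III, (1.4)]{Mac}. For $f$ symmetric in $z_1,\dots,z_k$,
\begin{equation}\label{e-sym}
\CT_zf\prod_{i<j}(z_i/z_j)_c(qz_j/z_i)_c=\frac1{k!}\prod_{i=1}^k\frac{1-t^i}{1-t}\cdot\CT_zf\prod_{i\neq j}(z_i/z_j)_c.
\end{equation}

For a partition $\nu$ let $P_\nu(y;q,t)$ be the Macdonald polynomial in $y=(y_1,\dots,y_N)$. Put $(A;q,t)_\nu=\prod_i(At^{1-i})_{\nu_i}$ and
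\[
{}_2\Phi_1(A_1,A_2;C;y)=\sum_{\ell(\nu)\leq N}\frac{(A_1;q,t)_\nu(A_2;q,t)_\nu}{(C;q,t)_\nu}\,
\frac{t^{\sum_i(i-1)\nu_i}P_\nu(y;q,t)}{\prod_{(i,j)\in\nu}(1-q^{\nu_i-j+1}t^{\nu'_j-i})}.
\]
The second result is Kaneko's formula \cite{Kan}. In constant term form it follows from the Cauchy identity and the $q$-Morris identity with one Macdonald polynomial, that is, \cite[Theorem 1.1]{ZhouA} with empty second partition.

\begin{prop}\label{p-Kan}
For integers $0\leq k\leq N$, $a\geq0$ and $b=(N-k+1)c-1$,
\[
\CT_z\frac{\prod_{i=1}^k(1/z_i)_a(qz_i)_b\prod_{i<j}(z_i/z_j)_c(qz_j/z_i)_c}{\prod_{i=1}^k\prod_{l=1}^N(z_iy_l)_c}
=M_k(a,b,c)\,{}_2\Phi_1(q^{-a},t^k;t^N;q^ay).
\]
\end{prop}

The third is the $q$-Euler transformation of Baker and Forrester \cite{BF}.

\begin{prop}\label{p-Euler}
As power series in $y$, with $E=A_1A_2/C$,
\[
{}_2\Phi_1(A_1,A_2;C;y)={}_2\Phi_1(C/A_1,C/A_2;C;Ey)\prod_{l=1}^N\frac{(Ey_l)_\infty}{(y_l)_\infty}.
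\]
\end{prop}

\section{A reflection formula}\label{s-refl}

In this section we relate a sum of residues in $k$ variables to one in $N-k$ variables.

For integers $\alpha\leq\beta$ put
\[
[x,y]=\prod_{r=0}^{c-1}(x-q^ry),\qquad W_\alpha^\beta(x)=\prod_{r=\alpha}^{\beta-1}(x-q^r),\qquad W_\beta^\alpha=1/W_\alpha^\beta.
\]
Then $W_\alpha^\beta W_\beta^\gamma=W_\alpha^\gamma$ for all integers $\alpha,\beta,\gamma$. For any integers $\alpha,\beta$ and generic $y_1,\dots,y_N$, which we call \emph{marked points}, consider
\begin{equation}\label{e-omega}
\prod_{1\leq i\neq j\leq k}[x_i,x_j]\prod_{i=1}^k\frac{W_\alpha^{\beta+c-1}(x_i)}{\prod_{l=1}^N[x_i,y_l]}.
\end{equation}
We take residues at the points $x_i=q^{r_i}y_{l_i}$ with $0\leq r_i<c$. If $l_i=l_j$ for some $i\neq j$, the residue is zero because $[x_i,x_j][x_j,x_i]$ vanishes. For a $k$-element set $I=\{l_1,\dots,l_k\}$, let $S_I^{\alpha,\beta}$ be the sum of the residues over $r_1,\dots,r_k$. By symmetry it does not depend on how $I$ is listed.

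\begin{prop}\label{p-refl}
Let $\bar I$ be the complement of $I$ in $\{1,\dots,N\}$ and $\bar k=N-k$. Suppose $m=k-\bar k\geq0$. Put $a=\beta-\alpha$ and $\eta=(-1)^{cm}q^{(c-1)a+\binom c2m}$. Then
\begin{equation}\label{e-refl}
S_I^{\alpha,\beta}=(-\eta)^{\bar k}R_m(a)\,S_{\bar I}^{\beta,\alpha}\prod_{l=1}^NW_\alpha^\beta(y_l).
\end{equation}
\end{prop}

\begin{proof}
We first pass to continuous parameters. For $U,V\in\mathbb C^*$ put
\[
g(x)=\frac{(Vx)_\infty}{(Ux)_\infty},\qquad G(x)=(-V)^{1-c}q^{\binom c2}\frac{(q^{1-c}Vx)_\infty}{(Ux)_\infty}.
\]
At the \emph{integer points} $(U,V)=(q^{1-\alpha},q^{1-\beta})$ we have
\[
g(x)=W_\alpha^\beta(x)/W_\alpha^\beta(0),\qquad G(x)=W_\alpha^{\beta+c-1}(x)/W_\alpha^\beta(0).
\]
Replace $W_\alpha^{\beta+c-1}$ by $G$ in \eqref{e-omega}. Integrate each $x_i$ against $\dd x_i/2\pi\ii$ over a small circle about $0$ that encloses all $y_l$, and divide by $k!$. Call the result $J_k(U,V;y)$. For $0\leq r<c$,
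\[
G(q^ry)/g(y)=(-V)^{1-c}q^{\binom c2}(Uy)_r(q^{r+1-c}Vy)_{c-1-r}.
\]
Taking residues therefore gives
\begin{equation}\label{e-J}
J_k(U,V;y)=\sum_{|I|=k}\widetilde S_I(U,V)\prod_{l\in I}g(y_l),
\end{equation}
where $\widetilde S_I$ is a Laurent polynomial in $U,V$ over $\mathbb C(y)$. At integer points $\widetilde S_I$ equals $S_I^{\alpha,\beta}/\prod_{l\in I}W_\alpha^\beta(y_l)$.

For every $0\leq k\leq N$ we claim that
\begin{equation}\label{e-J2}
J_k(U,V;y)=J_k(U,V;0)\,{}_2\Phi_1(t^{N-k}V/U,t^k;t^N;Uy),\qquad J_k(U,V;0)\not\equiv0.
\end{equation}
Take an integer point with $a'=\beta-\alpha-(N-k)c\geq0$. The substitution $x_i=q^{\alpha+a'-1}/z_i$ and \eqref{e-sym} turn $J_k$ into a nonzero constant times the constant term of Proposition~\ref{p-Kan}, with $(a,y)$ replaced by $(a',q^{1-\alpha-a'}y)$. This gives \eqref{e-J2} at such points. These points are Zariski dense, and the Taylor coefficients in $y$ of both sides are Laurent polynomials in $U,V$. The claim follows.

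By \eqref{e-J2} and Proposition~\ref{p-Euler} with $E=V/U$, there is a rational function $C(U,V)$ with
\[
J_k(U,V;y)=C(U,V)\,J_{\bar k}(V,U;y)\prod_{l=1}^Ng(y_l).
\]
For generic $U,V$ the function $g$ is not rational. Hence the $2^N$ products $\prod_{l\in I}g(y_l)$ are linearly independent over $\mathbb C(y)$. Interchanging $U$ and $V$ inverts $g$, so \eqref{e-J} yields
\begin{equation}\label{e-termwise}
\widetilde S_I(U,V)=C(U,V)\,\widetilde S_{\bar I}(V,U)\qquad\text{for each }I.
\end{equation}

It remains to find $C$. For every integer $e$,
\[
\sum_{r=0}^{c-1}\operatorname*{Res}_{x=q^ry}\frac{x^{e+c-1}}{[x,y]}=B(e)y^e.
\]
For $e\geq0$ this is the $q$-binomial theorem, and after division by $y^e$ both sides are polynomials in $q^e$. Now take an integer point with $a$ large, let $I=\{1,\dots,k\}$, and let $|y_1|\gg\dots\gg|y_N|\gg1$. Write $x_l$ for the variable whose residue is taken at $y_l$. For $l<l'$,
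\[
[x_l,y_{l'}]\sim x_l^c,\qquad[x_{l'},y_l]\sim(-1)^cq^{\binom c2}y_l^c,\qquad
\frac{[x_l,x_{l'}][x_{l'},x_l]}{[x_l,y_{l'}][x_{l'},y_l]}\sim\Big(\frac{x_l}{y_l}\Big)^c.
\]
So the leading terms factor into one-variable sums:
\begin{align*}
S_I^{\alpha,\beta}&\sim\prod_{r=-\bar k}^{m-1}B(a+rc)\prod_{l\leq k}y_l^{a-\bar kc},\\
S_{\bar I}^{\beta,\alpha}&\sim\big((-1)^cq^{\binom c2}\big)^{-k\bar k}\prod_{r=0}^{\bar k-1}B(rc-a)\prod_{l\leq k}y_l^{-\bar kc}\prod_{l>k}y_l^{-a}.
\end{align*}
Using $B(e)=(-1)^{c-1}q^{(c-1)e+\binom c2}B(-e-c)$ for $e=a-c,\dots,a-\bar kc$, we get $C=(-\eta)^{\bar k}R_m(a)$. This is a polynomial in $q^a=U/V$, and by density it equals $C$ identically. Specializing \eqref{e-termwise} at an arbitrary integer point gives \eqref{e-refl}.
\end{proof}

\section{The expression for $L_u(\mu,\xi)$}\label{s-L}

In this section we prove Theorem~\ref{thm-A} by evaluating a more general integral $L_u(\mu,\xi)$.

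\subsection{Representing a dimension vector}

\begin{lem}\label{l-rep}
Every sequence $(k_1,\dots,k_n)$ of nonnegative integers is represented by some $\mu$.
\end{lem}

\begin{proof}
Adding a constant to all entries of $\mu$ preserves \eqref{e-rep}, so we may allow negative entries. If some $k_s=0$, represent $(k_1,\dots,k_{s-1})$ and $(k_{s+1},\dots,k_n)$ separately, add a large constant to the first sequence, and concatenate. So assume all $k_s>0$.

Put $\nu_s=k_{s+1}-k_s$ for $0\leq s\leq n$, and $\phi(\lambda)=(\lambda-\nu)^+$. It suffices to find a fixed point $\lambda\in\mathbb Z^{n+1}$ of $\phi$, since then $\mu=\lambda-\nu$ satisfies \eqref{e-rep}. The map $\phi$ preserves the sum of the entries and the componentwise order. For decreasing $\lambda$,
\[
\|\phi(\lambda)\|^2-\|\lambda\|^2=\|\nu\|^2-2\sum_{s=1}^nk_s(\lambda_{s-1}-\lambda_s)\leq\|\nu\|^2-2(\lambda_0-\lambda_n).
\]
This is negative for all but finitely many decreasing integer vectors of sum zero. So the orbit of $0$ is bounded and contains a cycle. Let $\lambda$ be the componentwise maximum of the cycle. Then $\phi(\lambda)\geq\lambda$ componentwise. The two vectors have the same sum, so they are equal.
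\end{proof}

One can pass from $\lambda$ to $\mu$ by repeatedly exchanging a row with a shorter row directly below it. Each exchange is a sequence of moves, so $\kappa(u)>0$ for some $u$.

\subsection{The evaluation}

Let $\mu$ represent $(k_1,\dots,k_n)$ and put $n_s=\lambda_{s-1}-\lambda_s$. Introduce parameters $y_l^{(s)}$ for $1\leq l\leq n_s$. For any $\xi\in\mathbb Z^{n+1}$ define
\[
L_u(\mu,\xi)=\oint\prod_{s=1}^n\frac{\prod_{i\neq j}[x_i^{(s)},x_j^{(s)}]\prod_iW_{\xi_{s-1}}^{\xi_s+c-1}(x_i^{(s)})}
{\prod_{i,j}[x_i^{(s)},x_j^{(s+1)}]\prod_{i,l}[x_i^{(s)},y_l^{(s)}]}\prod_{s,i}\frac{\dd x_i^{(s)}}{2\pi\ii}.
\]
The contours are circles about $0$ whose radii increase rapidly along $u$. They are small enough to enclose no zero or pole of the functions $W$ that occur, and the $y_l^{(s)}$ are much smaller still. Let $\sigma$ be the permutation of $\{0,\dots,n\}$ with $\mu_{\sigma(j)}=\lambda_j$ that keeps equal entries in their original order.

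\begin{thm}\label{thm-L}
We have
\begin{equation}\label{e-L}
L_u(\mu,\xi)=\kappa(u)\,\varepsilon(\mu,\xi)\prod_{\substack{i<j\\ \mu_i<\mu_j}}R_{\mu_j-\mu_i}(\xi_j-\xi_i)
\prod_{s=1}^n\prod_{l=1}^{n_s}\prod_{j=0}^{s-1}W_{\xi_j}^{\xi_{\sigma(j)}}(y_l^{(s)}).
\end{equation}
\end{thm}

\begin{proof}
We use induction on the number of pairs $i<j$ with $\mu_i<\mu_j$. If there are none, both sides are $1$. Otherwise fix $s$ with $\mu_{s-1}<\mu_s$. Let $\mu'$ and $\xi'$ arise from $\mu$ and $\xi$ by exchanging the entries in positions $s-1$ and $s$. Put
\[
m=\mu_s-\mu_{s-1},\qquad a=\xi_s-\xi_{s-1},\qquad\delta=\lambda_{s-1}-\mu_s.
\]
The dimension vector of $\mu'$ has $\bar k=k_s-m\geq0$ in place of $k_s$ and is otherwise unchanged. By \eqref{e-rep},
\begin{equation}\label{e-delta}
\bar k-k_{s-1}=\delta=k_{s+1}+n_s-k_s.
\end{equation}
We take as marked points the $y_l^{(s)}$, the $x_j^{(s+1)}$ and the $q^{1-c}x_j^{(s-1)}$. By \eqref{e-delta} their number is $N=k_s+\bar k$.

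Delete all letters $s$ from $u$, leaving a word $r_1\cdots r_h$. Let $\mathcal U$ be the set of words obtained from it by inserting any number of letters $s$. For $v\in\mathcal U$ and a set $I$ of marked points, let $p_I(v)$ count the bijections from the letters $s$ of $v$ onto $I$ that send each letter to an earlier marked point. The $y_l^{(s)}$ count as earlier than every letter.

\emph{Step 1.} We show that there are numbers $\gamma_v$, indexed by the words $v\in\mathcal U$ with $\bar k$ letters $s$, such that
\begin{equation}\label{e-gamma}
(-1)^{\bar k}p_I(u)=\sum_v\gamma_v\,p_{\bar I}(v)\quad\text{for all }I,\qquad\kappa(u)=\sum_v\gamma_v\,\kappa(v).
\end{equation}
Here $\kappa(v)$ refers to $\mu'$.

Arrangements of boxes in $n+1$ rows and $\lambda_0$ columns form a basis of the $\mathfrak{sl}_{n+1}$-module $\mathcal V=(\bigwedge\mathbb C^{n+1})^{\otimes\lambda_0}$. The Chevalley generator $F_r$ acts as the sum of all $r$-moves. The diagram of $\mu$ is the only arrangement with its row and column sums. Hence applying $F_{u_1},F_{u_2},\dots$ in turn to the basis vector $|\lambda\rangle$ gives $\kappa(u)|\mu\rangle$.

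Now use the copy of $\mathfrak{sl}_2$ at node $s$, and let $e_+$, $e_-=F_se_+$ be the basis of its standard module $\mathbb C^2$. Let $H_0$ be the submodule generated by $|\lambda\rangle$. We identify it with the symmetric tensors in $(\mathbb C^2)^{\otimes n_s}$, with $|\lambda\rangle=e_+^{\otimes n_s}$. For $1\leq j\leq h$ let $H_j\subset\mathfrak{sl}_{n+1}$ be the submodule generated by $F_{r_j}$ under the adjoint action. It is $\mathbb C^2$, with $F_{r_j}=e_+$, if $r_j=s\pm1$, and it is trivial otherwise. Thus
\[
H=H_h\otimes\dots\otimes H_1\otimes H_0\subseteq(\mathbb C^2)^{\otimes N},
\]
with one factor $\mathbb C^2$ for each marked point. The map
\[
\psi:H\to\mathcal V,\qquad X_h\otimes\dots\otimes X_1\otimes f\mapsto X_h\cdots X_1f
\]
is $\mathfrak{sl}_2$-equivariant, hence $SL_2$-equivariant.

For $v\in\mathcal U$, build $\hat v\in H$ by starting from $|\lambda\rangle$ and reading $v$. At a letter $r_j$, tensor on the left with $F_{r_j}$. At a letter $s$, apply $F_s$. Then $\psi(\hat v)=\cdots F_{v_2}F_{v_1}|\lambda\rangle$. Also $\hat v=\sum_Ip_I(v)e_I$, where $e_I$ has $e_-$ in the positions $I$ and $e_+$ elsewhere. The vectors $\hat v$ span $H$, by induction on $h$ and the relation $e_-\otimes f=F_s(e_+\otimes f)-e_+\otimes F_sf$.

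Let $\omega\in SL_2$ send $e_-\mapsto e_+$ and $e_+\mapsto-e_-$. Then $\omega e_I=(-1)^{|\bar I|}e_{\bar I}$. Since $\mu_{s-1}<\mu_s$, we also have $\omega|\mu\rangle=|\mu'\rangle$. Write $\omega\hat u=\sum_v\gamma_v\hat v$; by weight, only words with $\bar k$ letters $s$ are needed. Comparing coefficients gives the first part of \eqref{e-gamma}, and applying $\psi$ gives the second.

\emph{Step 2.} Fix all variables other than $x^{(s)}$ at generic points of their circles. We have
\begin{equation}\label{e-left}
[x',x]=(-1)^cq^{\binom c2}[x,q^{1-c}x'].
\end{equation}
So the factors involving $x^{(s)}$ are \eqref{e-omega}, with $(\alpha,\beta)=(\xi_{s-1},\xi_s)$, times $((-1)^cq^{\binom c2})^{-k_sk_{s-1}}$. The circle of $x_i^{(s)}$ encloses exactly the poles that belong to earlier marked points. Hence the integral of \eqref{e-omega} is $\sum_Ip_I(u)S_I^{\alpha,\beta}$. By Proposition~\ref{p-refl} and \eqref{e-gamma}, this equals
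\[
\eta^{\bar k}R_m(a)\prod_{y\text{ marked}}W_{\xi_{s-1}}^{\xi_s}(y)\ \sum_v\gamma_v\sum_Ip_{\bar I}(v)S_{\bar I}^{\beta,\alpha}.
\]
The inner sum is the corresponding integral for the word $v$ and the parameters $\xi'$.

The new factors $W$ combine with those at the neighbouring nodes:
\begin{align*}
W_{\xi_{s-1}}^{\xi_s}(x)\,W_{\xi_s}^{\xi_{s+1}+c-1}(x)&=W_{\xi'_s}^{\xi'_{s+1}+c-1}(x),\\
W_{\xi_{s-1}}^{\xi_s}(q^{1-c}x)\,W_{\xi_{s-2}}^{\xi_{s-1}+c-1}(x)&=q^{-(c-1)a}\,W_{\xi'_{s-2}}^{\xi'_{s-1}+c-1}(x).
\end{align*}
After undoing \eqref{e-left} for the $\bar k$ new variables, node $s-1$ has contributed the constant $\eta^{-k_{s-1}}$ in total. Integrating over the remaining variables and using \eqref{e-delta}, we obtain
\begin{equation}\label{e-rec}
L_u(\mu,\xi)=\eta^\delta R_m(a)\prod_{l=1}^{n_s}W_{\xi_{s-1}}^{\xi_s}(y_l^{(s)})\sum_v\gamma_vL_v(\mu',\xi').
\end{equation}

\emph{Step 3.} We compare the right-hand sides of \eqref{e-L} for $(\mu,\xi)$ and $(\mu',\xi')$. In \eqref{e-eps} we have $d'_{s-1}=d_s-\delta$ and $d'_s=d_{s-1}+\delta$, and the other $d_j$ are unchanged. So $\varepsilon(\mu,\xi)=\eta^\delta\varepsilon(\mu',\xi')$. The products of the $R$'s differ by the factor $R_m(a)$. The sequence $(\xi_{\sigma(j)})_j$ is the same for both, so the products of the $W$'s differ by $\prod_lW_{\xi_{s-1}}^{\xi_s}(y_l^{(s)})$. Now \eqref{e-L} follows from \eqref{e-rec}, the induction hypothesis and the second part of \eqref{e-gamma}.
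\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Only \eqref{e-A} remains. Put $x_i^{(s)}=1/z_i^{(s)}$ in $L_u(\mu,\xi)$. Since $\xi_s+c-1=\xi_{s-1}+b_s$,
\[
W_{\xi_{s-1}}^{\xi_s+c-1}(1/z)=z^{-b_s}(q^{\xi_{s-1}}z)_{b_s},\qquad[1/z,y]=z^{-c}(zy)_c.
\]
Including the differential, the resulting exponent of $z_i^{(s)}$ is
\[
-b_s-1+(k_{s+1}+n_s-k_s+1)c=-\big(b_s+1-c+(\mu_s-\lambda_{s-1})c\big).
\]
So $L_u(\mu,\xi)$ is the constant term in \eqref{e-A} with the extra factor $\prod_{s,i,l}(z_i^{(s)}y_l^{(s)})_c^{-1}$. Set all $y_l^{(s)}=0$ in \eqref{e-L}. We have $W_\alpha^\beta(0)=f(\beta)/f(\alpha)$ with $f(e)=(-1)^eq^{\binom e2}$, and $\sum_{s>j}n_s=\lambda_j-\lambda_n$. The last product in \eqref{e-L} therefore becomes $\prod_jf(\xi_j)^{\mu_j-\lambda_j}$.
\end{proof}

\section{The unequal parameter case}\label{s-unequal}

In this section we prove Theorem~\ref{thm-B}. We begin with the constant term of $D$ alone.

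\begin{lem}\label{l-N}
We have $\CT_zD(z)=\mathcal N$.
\end{lem}

\begin{proof}
For positive $c_0,\dots,c_k$ and arbitrary $t_{ij}$, K\'arolyi, Lascoux and Warnaar \cite[Theorem 1.2]{KLW} proved that
\[
\CT_zD=\frac{(q)_{c_0+\dots+c_k}}{(q)_{c_0}\cdots(q)_{c_k}}\sum_\pi t_\pi\prod_{i=0}^k\frac{1-q^{c_i}}{1-q^{c_{\pi(0)}+\dots+c_{\pi(i)}}},
\]
where $\pi$ runs over the permutations of $\{0,\dots,k\}$. With $X_0=1$, induction on $k$ gives
\[
\sum_{r=0}^kT^{k-r}\prod_{i=1}^r\frac1{1-X_i}\prod_{i=r}^k\frac1{1-TX_i}=\frac1{1-T}\prod_{i=1}^k\frac1{1-X_i}.
\]
If $k>p$, fix the order of $0,\dots,k-1$ and sum over the position of $k$. Apply the identity with $T=q^{c_k}$ and with $X_i$ the product of the $q^{c_j}$ over the first $i$ letters. It shows that the sum over $\pi$ equals the same sum with $k-1$ in place of $k$. We may thus reduce the sum to $k=p$. There $t_{0j}=0$ forces $\pi(0)=0$, which gives $\mathcal N$.

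If $c_0=0$, then $D$ is a polynomial in $1/z_0$. Put $1/z_0=0$ and apply the same argument to $z_1,\dots,z_k$.
\end{proof}

\begin{prop}\label{p-one}
Expanding in powers of $z_i/w_l$,
\[
\CT_{z_1,\dots,z_k}\frac{D(z)}{\prod_{l=1}^kK_l(z;w_l)}=\mathcal N.
\]
\end{prop}

\begin{proof}
We may take the $w_l$ generic. Write $K_l(z;w)=\prod_{i=0}^k\prod_{r\in E_{il}}(1-q^rz_i/w)$, where
\[
E_{il}=\begin{cases}\{0,\dots,c_i\},&i=l>p,\\ \{1,\dots,c_i\},&i>l>p,\\ \{0,\dots,c_i-1\},&\text{otherwise.}\end{cases}
\]
Say that $z_i$ \emph{sits at} $w_l$ if $z_i=q^{-r}w_l$ for some $r\in E_{il}$.

If $z_i$ and $z_j$ sit at the same $w_l$, with $i<j$, then $D=0$. Indeed, $z_i/z_j=q^e$ with $-c_i<e\leq c_j$, and $e=c_j$ is possible only if $j>p$. Each such value is a zero of the factor of $D$ indexed by $(i,j)$.

Let $P(z_0)$ be the constant term in the proposition multiplied by $\prod_l(z_0/w_l)_{c_0}$. This removes $z_0$ from the denominator. Now $D$ is homogeneous of degree zero and has degree at most $kc_0$ in $z_0$. The denominator contributes only nonnegative powers of $z_1,\dots,z_k$. Hence $P$ is a polynomial of degree at most $kc_0$, and $P(0)=\CT_zD=\mathcal N$.

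For $i\geq1$, the degree of $D$ in $z_i$ is at most $kc_i-1$ if $i\leq p$, and at most $kc_i$ if $i>p$. In both cases it is less than $\sum_l|E_{il}|$. So the constant term in $z_i$ is a sum of residues at the simple poles $q^{-r}w_l$, with nothing from infinity. Consequently $P(z_0)$ is a linear combination, with coefficients free of $z_0$, of values of $D$ at which each of $z_1,\dots,z_k$ sits at some $w_l$.

If $z_0$ also sits at some $w_l$, then two of the $k+1$ variables sit at the same point, and all these values vanish. This gives $kc_0$ distinct roots of $P$. Hence $P(z_0)=\mathcal N\prod_l(z_0/w_l)_{c_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Apply Proposition~\ref{p-one} for $s=1,\dots,n$ in turn, with $w_l=z_l^{(s+1)}$.
\end{proof}

To recover Theorem~\ref{thm-Z}, take $p_s=k_s$, and $c_i^{(s)}=c$, $t_{ij}^{(s)}=q^c$ for $i\geq1$. Put $c_0^{(s)}=A_s$ and $z_0^{(s)}=q^{1-A_s}$, and send the other free parameters to infinity. Then $\mathcal N^{(s)}=M_{k_s}(A_s,c-1,c)$. Since $(q^{1-A}/z)_A=(-z)^{-A}q^{-\binom A2}(z)_A$, identity \eqref{e-B} becomes, by \eqref{e-sym}, the case of \eqref{e-A} that gave \eqref{e-Z} in the introduction.

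\section{Symmetric function generalizations}\label{s-ins}

In this section we trade the free parameters for symmetric functions. We use plethystic notation, in which the complete symmetric functions satisfy
\begin{equation}\label{e-gf}
\sum_{r\geq0}h_r\Big[\frac{U-V}{1-q}\Big]y^r=\frac{(Vy)_\infty}{(Uy)_\infty}.
\end{equation}
Let $\Lambda_{\leq d}$ be the span of the products $h_{\nu_1}\cdots h_{\nu_d}$ with all $\nu_i\geq0$. The coefficients may depend on anything but $z$.

\begin{cor}
\textup{(i)} Let $f_s\in\Lambda_{\leq\lambda_{s-1}-\lambda_s}$. Inserting $\prod_sf_s\big[\frac{1-q^c}{1-q}\sum_iz_i^{(s)}\big]$ into the constant term \eqref{e-A} multiplies it by
\[
\prod_{s=1}^nf_s\Big[\frac q{1-q}\sum_{j<s}\big(q^{-\xi_j}-q^{-\xi_{\sigma(j)}}\big)\Big].
\]
\textup{(ii)} In \eqref{e-B} let $p_s=k_s$, and $z_l^{(s+1)}=\infty$ for $l>k_{s+1}$. Let $f_s\in\Lambda_{\leq k_s-k_{s+1}}$. Inserting
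\[
\prod_{s=1}^nf_s\Big[\sum_{i=1}^{k_s}\frac{1-q^{c_i^{(s)}}}{1-q}z_i^{(s)}\Big]\quad\text{multiplies the constant term by}\quad
\prod_{s=1}^nf_s\Big[\frac{q^{c_0^{(s)}}-1}{1-q}z_0^{(s)}\Big].
\]
\end{cor}

\begin{proof}
By linearity we may take each $f_s$ to be a product of $h$'s. For (i), use \eqref{e-gf} to extract coefficients of the $y_l^{(s)}$ in \eqref{e-L}. Here $W_\alpha^\beta(y)/W_\alpha^\beta(0)=(q^{1-\beta}y)_\infty/(q^{1-\alpha}y)_\infty$. For (ii), multiply \eqref{e-B} by the factors $(z_0^{(s)}/z_l^{(s+1)})_{c_0^{(s)}}$ with $l>k_{s+1}$, and extract coefficients of these $1/z_l^{(s+1)}$.
\end{proof}

The space $\Lambda_{\leq d}$ is stable under $f[Z]\mapsto f[Z+X]$ and contains every symmetric function of degree at most $d$. Also $\Lambda_{\leq d}\Lambda_{\leq e}\subseteq\Lambda_{\leq d+e}$. So both parts admit all the insertions of \cite[Theorems 6.4 and 6.5]{Zhou}.

\section{The corresponding Selberg integral}\label{s-Sel}

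In this section we convert Theorem~\ref{thm-B} into a real integral and compare it with Warnaar's. For $\gamma=(\gamma_1,\dots,\gamma_k)$ put
\[
\mathcal S(a;\gamma)=\frac{\Gamma(1+a+\gamma_1+\dots+\gamma_k)}{\Gamma(1+a)\prod_i\Gamma(\gamma_i)}\sum_{\pi\in\mathfrak S_k}\prod_{i=1}^k\frac1{a+\gamma_{\pi(1)}+\dots+\gamma_{\pi(i)}}.
\]
For $x,y\in(0,1]^k$ let $\rho_i=\#\{l:y_l>x_i\}-\#\{j:x_j>x_i\}$ and
\[
\Omega_{a,\gamma}(x;y)=\prod_{i=1}^k\frac{\sin(\pi\gamma_i\rho_i)}{\pi}\,x_i^{a+\gamma_i-1}
\bigg(\frac{\prod_{j\neq i}|x_i-x_j|}{\prod_{l=1}^k|x_i-y_l|}\bigg)^{\gamma_i}.
\]
If $y$ has fewer than $k$ entries, we pad it with ones.

\begin{thm}\label{thm-C}
Let $k_1\geq\dots\geq k_{n+1}\geq0$, $0<\gamma_i^{(s)}<1/k_s$ and $\operatorname{Re}\alpha_s\geq1$. For $x^{(n+1)}\in(0,1]^{k_{n+1}}$,
\begin{multline*}
\int_{[0,1]^{k_1+\dots+k_n}}\prod_{s=1}^n\Omega_{\alpha_s,\gamma^{(s)}}(x^{(s)};x^{(s+1)})\,\dd x^{(1)}\cdots\dd x^{(n)}\\
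=\prod_{s=1}^n\mathcal S(\alpha_1+\dots+\alpha_s;\gamma^{(s)})\prod_{l=1}^{k_{n+1}}(x_l^{(n+1)})^{\alpha_1+\dots+\alpha_n}.
\end{multline*}
\end{thm}

\begin{proof}
By H\"older's inequality, $\int_0^1\prod_{l=1}^k|x-y_l|^{-\gamma}\dd x$ is bounded uniformly in $y$ when $0<k\gamma<1$. So the integral converges absolutely, and it suffices to prove
\begin{equation}\label{e-real}
\int_{[0,1]^k}\Omega_{a,\gamma}(x;y)\,\dd x=\mathcal S(a;\gamma)(y_1\cdots y_k)^a
\end{equation}
for $\operatorname{Re}a\geq1$ and $0<\gamma_i<1/k$. Both sides grow at most polynomially in $a$. By Carlson's theorem we may take $a$ to be a positive integer.

Use Proposition~\ref{p-one} with $p=k$, $c_0=a$, $w_l=1/y_l$, and $t_{ij}=1$ for $i\geq1$. The coefficient of $z_0^{ka}$ in $P(z_0)$ gives
\[
\CT_z(z_1\cdots z_k)^{-a}\frac{\prod_{i\neq j}(z_i/z_j)_{c_i}}{\prod_{i,l}(z_iy_l)_{c_i}}=\mathcal N\,(y_1\cdots y_k)^a.
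\]
Read the constant term as the mean over a torus with small equal radii, and write $(x)_{c_i}=(x)_\infty/(T_ix)_\infty$. Both sides are then holomorphic for $|T_i|<1$. They agree when all $T_i\in\{q,q^2,\dots\}$, hence identically. Put $T_i=q^{\gamma_i}$ with $\gamma_i>1$ and let $q\to1$. Then $(x)_\infty/(T_ix)_\infty\to(1-x)^{\gamma_i}$ uniformly on $|x|\leq1$ \cite[Theorem 10.2.4]{AAR}, and $\mathcal N\to\mathcal S(a;\gamma)$.

For $0\leq\tau\leq1$ put $x_i=(1+\tau\zeta_i)^2/(4\zeta_i)$ and
\[
Y_i=\frac{x_i\prod_{j\neq i}(x_i-x_j)}{\prod_l(x_i-y_l)}
=\frac{(1+\tau\zeta_i)^2\prod_{j\neq i}(1-\zeta_i/\zeta_j)(1-\tau^2\zeta_i\zeta_j)}{\prod_l\big((1+\tau\zeta_i)^2-4y_l\zeta_i\big)}.
\]
Define $Y_i^{\gamma_i}$ by the principal power of each factor on the right. For small $r$ let
\[
Q(\tau)=\oint_{|\zeta_i|=r}\prod_{i=1}^kx_i^aY_i^{\gamma_i}\,\frac{1-\tau\zeta_i}{1+\tau\zeta_i}\,\frac{\dd\zeta_i}{2\pi\ii\zeta_i}.
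\]
The limit above says that $Q(0)$ is the right-hand side of \eqref{e-real}.

Write $\zeta_i=re^{\ii\theta_i}$. Away from the diagonals, the integrand is locally $\Psi(x)\prod_j\partial_{\theta_j}x_j$, with $\Psi$ holomorphic and free of $\tau$. Its $\tau$-derivative is the divergence
\[
\sum_i\partial_{\theta_i}\Big(\Psi(x)\,\partial_\tau x_i\prod_{j\neq i}\partial_{\theta_j}x_j\Big).
\]
Since $\gamma_i>1$, the functions in parentheses are $C^1$ on the whole torus. Hence $Q(1)=Q(0)$. By analyticity this persists for all $\gamma_i>0$.

Now let $\tau=1$ and $0<\gamma_i<1/k$. We have $(1+\zeta)^2-4y_l\zeta=(1-\omega_l\zeta)(1-\zeta/\omega_l)$ with $|\omega_l|=1$ and $\omega_l\neq-1$. The integral is the same for all $r<1$, because only the homogeneous part of degree zero contributes. Let $r\to1$. The singularities in $\zeta_i$ have exponent at least $-k\gamma_i$ at points other than $1$, and at least $1-2k\gamma_i$ at $1$. Both exceed $-1$, so dominated convergence applies.

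At $r=1$ we have $x_i=\cos^2(\theta_i/2)$. For $0<\theta<\pi$ and $0\leq\varphi\leq\pi$,
\[
\arg(1-e^{\ii(\theta+\varphi)})+\arg(1-e^{\ii(\theta-\varphi)})=\begin{cases}\theta-\pi,&\varphi<\theta,\\ \theta,&\varphi>\theta.\end{cases}
\]
Hence $\arg Y_i=\pm\pi\rho_i$, where the sign is that of $\theta_i\in(-\pi,\pi)$. Moreover $(1-\zeta_i)/(1+\zeta_i)=-\ii\tan(\theta_i/2)$ and $\dd x_i/x_i=-\tan(\theta_i/2)\,\dd\theta_i$. Adding the contributions of $\theta_i$ and $-\theta_i$ for each $i$ produces the sines in $\Omega$ and proves \eqref{e-real}.
\end{proof}

Suppose that all $\gamma_i^{(s)}$ equal one number $\gamma$. Then
\[
\mathcal S(a;\gamma,\dots,\gamma)=k!\prod_{i=1}^k\frac{\Gamma(a+i\gamma)}{\Gamma(\gamma)\Gamma(1+a+(i-1)\gamma)},
\]
which for $\gamma=c$ is $M_k(a,c-1,c)$ at $q=1$. So Theorem~\ref{thm-C} with $k_{n+1}=0$ is the integral form of \eqref{e-Z}. Its integrand has the shape of Warnaar's, and $1-x_i^{(s)}$ carries the exponent $-(k_s-k_{s+1})\gamma$.

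We compare the two in the notation of \cite[Section 1]{ARW1}, where the dimension vector increases. If $k_1=\dots=k_n=k$, the sines are, up to normalization, the weights of the Tarasov--Varchenko--Warnaar chain. Our integral is then Warnaar's with $\beta=1-k\gamma$. If the positive $k_s$ are not all equal, the exponent of $1-x$ is nonzero at two or more nodes, which Warnaar's integral does not allow.

The two integrals also join together. For $k_{n+1}>0$, the right-hand side of Theorem~\ref{thm-C} depends on $x^{(n+1)}$ only through a power of $\prod_lx_l^{(n+1)}$. Taking $x^{(n+1)}$ as the first group of variables in Warnaar's integral therefore only shifts its parameter $\alpha_1$. This gives a product formula for dimension vectors that first decrease and then increase, with Zhou's identity and Warnaar's integral at its two extremes.

\end{document}
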